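\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of well-posedness for the stochastic total
variation flow with linear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbu and R\"ockner that the
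equation $dX={\rm div}(\nabla X/|\nabla X|)\,dt+X\,dW$, with Dirichlet
boundary conditions, has a unique continuous variational solution for every
initial datum in $L^2(\calo)$. The Yosida approximation of this equation in
$L^2(\calo)$ can be read as a linear equation with a forcing term. One
application of It\^o's formula to that linear equation yields an estimate from
which both existence and uniqueness follow. No elliptic regularity, convexity
of the domain or reduction to a random PDE is needed. The theorem thus extends
to bounded Lipschitz domains, and uniqueness holds without an extra moment
condition. The same approximation gives positivity, and finite time extinction
with positive probability for small data in every dimension.\\
{\bf Keywords:} total variation flow, stochastic variational inequality,
multiplicative noise, Yosida approximation, extinction.
\end{abstract}

\section{Introduction}

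The subject of this note is the singular stochastic diffusion equation
\begin{equation}\label{tv}
\begin{array}{l}
dX={\rm div}[{\rm sgn}(\nabla X)]\,dt+X\,dW
 \quad\mbox{in }(0,\infty)\times\calo,\\[1mm]
X=0\ \mbox{ on }(0,\infty)\times\partial\calo,\qquad X(0)=x\in L^2(\calo).
\end{array}
\end{equation}
Here $\calo\subset\rr^N$, $N\ge1$, is a bounded Lipschitz domain, sgn is the
subdifferential of the Euclidean norm, and $W=\sum_{k\ge1}\mu_ke_k\beta_k$
with $\mu_k\in\rr$ and $e_k\in C^1(\overline\calo)$. The $\beta_k$ are
independent $(\calf_t)$-Brownian motions on a filtered probability space
$(\Omega,\calf,(\calf_t),\PP)$ satisfying the usual conditions. Our standing
hypotheses are
\begin{itemize}
\item[(H1)] $C_\infty^2:=\sum_k\mu_k^2|e_k|_\infty^2<\infty$,
\item[(H2)] $C_\nabla^2:=\sum_k\mu_k^2|\nabla e_k|_\infty^2<\infty$.
\end{itemize}
We write $\mu=\sum_k\mu_k^2e_k^2$, so that $0\le\mu\le C_\infty^2$.

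Without noise, \eqref{tv} is the $L^2$-gradient flow of the total variation
$\phi$, familiar from image restoration and from models of facet growth. Its
energy space is not reflexive, so the classical theory of monotone stochastic
equations does not apply. Barbu, Da Prato and R\"ockner \cite{BDR} proposed to
interpret \eqref{tv} as a stochastic variational inequality. Barbu and
R\"ockner \cite[Theorem 3.2]{BR} then proved existence for all
$x\in L^2(\calo)$, and uniqueness among the solutions that lie in
$L^{2+\delta}(\Omega;L^2(0,T;L^2(\calo)))$ for some $\delta>0$. They assume that
$\calo$ is smooth and convex, that (H1) holds, and that
$\sum_k|\mu_k||\nabla e_k|_\infty<\infty$, which implies (H2). For existence
they prove $H^1$- and $H^2$-estimates for a viscous approximation. For
uniqueness they pass to a random PDE for $e^{-W}X$ and regularize once more in
space.

Later proofs dispense with the random PDE. Gess and T\"olle \cite{GT16} treat
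the Neumann problem with general multiplicative noise, using a larger class of
test processes; see also \cite{GR}, and \cite{GT14} for solutions defined as
limits. Ba\v nas, R\"ockner and Wilke \cite{BRW} treat the Dirichlet problem
with scalar noise by taking the viscous approximations themselves as test
processes. The proofs in \cite{GT16,BRW} are the simplest we know of. They
still work on convex domains and rest on the $H^1$- and $H^2$-estimates. In
the Dirichlet case these come from the inequality
\begin{equation}\label{brezis}
\int_\calo|\nabla(I-\ve\Delta)^{-1}y|\,d\xi\le\int_\calo|\nabla y|\,d\xi,
\end{equation}
due to Brezis, and from its extension to convex integrands. Both are proved in
\cite[Appendix 1]{BR} by a computation with the curvature of $\partial\calo$.
A different notion of solution, based on the Brezis--Ekeland principle, is
studied in \cite{BR18}.

We prove the theorem, with the definition of solution given in \cite{BR},
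without any of these tools (Theorem \ref{main}). Let
$J_\la=(I+\la\partial\phi)^{-1}$ be the resolvent of $\partial\phi$ in
$L^2(\calo)$, and consider the equation with Lipschitz coefficients
\begin{equation}\label{intro}
dX_\la+\tfrac1\la(X_\la-U_\la)\,dt=X_\la\,dW,\qquad U_\la=J_\la X_\la .
\end{equation}
If $U_\la$ is regarded as given, \eqref{intro} is linear and contains no
derivatives in space. Without noise it makes $X_\la$ a time average of $x$ and
$U_\la$, and Jensen's inequality bounds $\phi(X_\la)$ in terms of
$\phi(U_\la)$. We show that the noise costs only $O(\sqrt\la)$: for
$x\in H^1_0(\calo)$,
\begin{equation}\label{introgap}
0\le\E\int_0^T\big(\phi(X_\la)-\phi(U_\la)\big)\,dt\le K\sqrt\la .
\end{equation}
This difference is exactly the error that appears when $X_\la$ is compared
with another approximation $X_\nu$ or with a variational solution. The first
comparison gives existence and the second gives uniqueness. Sections 2--5
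contain the whole proof. Sections 6 and 7 recover the other two theorems of
\cite{BR}, the second without the restriction $N\le3$.

Several ingredients are borrowed. The approximation \eqref{intro} is used in
\cite[Section 2]{GT16}, for general convex potentials, to obtain a solution as
a weak limit; that argument gives neither continuous paths nor uniqueness.
Comparing an arbitrary solution with the approximations is the strategy of
\cite{BR,GT16,BRW}. Exponential averaging in time is a classical deterministic
device \cite{Lions,Landes}, applied to the total variation flow in
\cite{BDM,BDS}. It\^o's formula for functionals of area type is used in
\cite{GR}, and differences of energies control the error of the implicit Euler
scheme in \cite{NSV}. The part we believe to be new is the estimate
\eqref{introgap} and its use in place of spatial regularity.

\section{Preliminaries}

We set $H=L^2(\calo)$ and $V=H^1_0(\calo)$. The norm of $L^p(\calo)$ is
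$|\cdot|_p$, the scalar product of $H$ is $\ip\cdot\cdot$, and $|\calo|$ is the
volume of $\calo$. For $E=H$ or $V$, let $\LL_E$ be the space of progressively
measurable processes in $L^2([0,T]\times\Omega;E)$, and $\CC_E$ the space of
adapted processes in $L^2(\Omega;C([0,T];E))$. Both are complete. For $p\ge2$
we put
\[
c_p=\tfrac12(p-1)C_\infty^2 .
\]

Define $\phi:H\to[0,\infty]$ by
\[
\phi(u)=\|Du\|+\int_{\partial\calo}|\gamma_0(u)|\,d\mathcal H^{N-1}
\quad\mbox{for } u\in D(\phi):=BV(\calo)\cap H,
\]
and $\phi=\infty$ elsewhere, where $\|Du\|$ is the variation of $u$ in $\calo$
and $\gamma_0(u)$ is its trace. As in \cite{BR}, we use the classical fact
that this expression is the lower semicontinuous envelope in $L^1(\calo)$ of
the functional $|\nabla u|_1$ on $W^{1,1}_0(\calo)$
\cite[Proposition 11.3.2]{ABM}. Thus $\phi$ is convex, positively homogeneous
and lower semicontinuous on $H$, and $\phi(v)=|\nabla v|_1$ for $v\in V$.
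Moreover,
\begin{equation}\label{dense}
\mbox{each $u\in D(\phi)$ is the limit in $H$ of some $v_n\in V$ with }
\phi(v_n)\to\phi(u).
\end{equation}
Indeed, take $u_n\in C_0^\infty(\calo)$ with $u_n\to u$ in $L^1$ and
$|\nabla u_n|_1\to\phi(u)$. Truncation at the levels $\pm k$ does not increase
$|\nabla u_n|_1$, and the truncations of $u_n$ converge in $H$ to that of $u$.
A diagonal sequence and lower semicontinuity give \eqref{dense}. By Fatou's
lemma, $Y\mapsto\E\int_0^t\phi(Y)\,ds$ is lower semicontinuous on $\LL_H$.

For $\la>0$ let $J_\la=(I+\la\partial\phi)^{-1}$ and
$A_\la=\la^{-1}(I-J_\la)$. As for every proper, convex, lower semicontinuous
function on a Hilbert space, these maps are Lipschitz on $H$, $A_\la$ is
monotone, and $A_\la u\in\partial\phi(J_\la u)$ \cite[Chapter II]{Brezis}. Both
vanish at $0$, because $0$ minimizes $\phi$. Since $u=J_\la u+\la A_\la u$, the
subgradient inequality reads
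\begin{equation}\label{sub}
\ip{A_\la u}{u-v}\ge\phi(J_\la u)-\phi(v)+\la|A_\la u|_2^2,\qquad u,v\in H.
\end{equation}
The choice $v=u$ shows that $\phi(J_\la u)\le\phi(u)$.

The term $Y\,dW$ stands for $\sum_k\mu_ke_kY\,d\beta_k$. We have
$\sum_k|\mu_ke_kv|_2^2\le C_\infty^2|v|_2^2$ for $v\in H$, and
\begin{equation}\label{noise}
\sum_k\mu_k^2|\nabla(e_kv)|^2\le2C_\infty^2|\nabla v|^2+2C_\nabla^2v^2
\quad\mbox{a.e. in $\calo$, for }v\in V.
\end{equation}
So the noise coefficient is Lipschitz both in $E=H$ and in $E=V$. By the
contraction principle \cite[Chapter 7]{DZ}, the equation
$dY=(F(Y)+U)\,dt+Y\,dW$, $Y(0)=y$, has a unique solution in $\CC_E$ whenever
$F:E\to E$ is Lipschitz, $U\in\LL_E$ and $y\in E$.

We end the section with two routine consequences of It\^o's formula.

\begin{lemma}\label{energy}
Let $Y\in\CC_H$ and $G\in\LL_H$ satisfy $dY+G\,dt=Y\,dW$. Then
\begin{equation}\label{id}
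\tfrac12\E|Y(t)|_2^2+\E\int_0^t\ip GY\,ds
=\tfrac12\E|Y(0)|_2^2+\tfrac12\E\int_0^t\!\int_\calo\mu Y^2\,d\xi\,ds .
\end{equation}
If $Y(0)=y\in H$ and $\ip GY\ge-h$ for a measurable process $h\ge0$, then
\begin{equation}\label{sup}
\E\sup_{t\le T}|Y(t)|_2^2
\le2e^{38C_\infty^2T}\Big(|y|_2^2+2\E\int_0^Th\,ds\Big).
\end{equation}
If moreover $h=0$, then $\E|Y(t)|_2^p\le e^{pc_pt}|y|_2^p$ for all $p\ge2$.
\end{lemma}

\begin{proof}
It\^o's formula for the square of the norm gives
\[
d|Y|_2^2=\Big(\int_\calo\mu Y^2d\xi-2\ip GY\Big)dt+dM,
\qquad d[M]\le4C_\infty^2|Y|_2^4\,dt .
\]
Put $S(t)=\E\sup_{s\le t}|Y(s)|_2^2<\infty$. By the Burkholder--Davis--Gundy
and Young inequalities,
\[
\E\sup_{s\le t}|M(s)|\le3\,\E\big([M]_t^{1/2}\big)
\le\tfrac12S(t)+18C_\infty^2\int_0^tS\,ds .
\]
So $M$ is a martingale, and \eqref{id} follows. If $\ip GY\ge-h$, we get
$\frac12S(t)\le|y|_2^2+2\E\int_0^Th\,ds+19C_\infty^2\int_0^tS\,ds$, and
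Gronwall's lemma gives \eqref{sup}. If $h=0$, set $R=\ve+|Y|_2^2$. The drift of
$R^{p/2}$ is at most
$\big(\frac p2+\frac p2(p-2)\big)C_\infty^2R^{p/2}=pc_pR^{p/2}$. Hence
$e^{-pc_pt}R^{p/2}$ is a nonnegative local supermartingale, and so a
supermartingale. Take expectations and let $\ve\to0$.
\end{proof}

\begin{lemma}\label{ito}
Let $f\in C^2(\rr^m)$ have bounded second derivatives. Let
$dP=b\,dt+\sum_k\sigma_k\,d\beta_k$ in $L^2(\calo;\rr^m)$, where $P(0)$ is
deterministic and $b,\sigma_k$ are progressively measurable with
$\E\int_0^T(|b|_2^2+\sum_k|\sigma_k|_2^2)\,dt<\infty$. Then
\[
\int_\calo f(P(t))\,d\xi-\int_0^t\!\int_\calo
\Big(Df(P)\cdot b+\tfrac12\sum_kD^2f(P)\sigma_k\cdot\sigma_k\Big)d\xi\,ds
\]
is a continuous martingale.
\end{lemma}

\begin{proof}
By dominated convergence, $\int f(u)\,d\xi$, $\int Df(u)\cdot v\,d\xi$ and
$\int D^2f(u)v\cdot v\,d\xi$ are continuous in $(u,v)\in L^2\times L^2$. They
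are bounded by constant multiples of $1+|u|_2^2$, $(1+|u|_2)|v|_2$ and
$|v|_2^2$, respectively. Let $\Pi_n$ be orthogonal projections of finite rank
increasing to the identity. For $\Pi_nP$, $\Pi_nb$, $\Pi_n\sigma_k$, the claim
is the finite dimensional It\^o formula; the stochastic integral is a
martingale because $\E\sup_t|P|_2^2<\infty$. By the bounds above, these
martingales converge in $L^1(\Omega)$, for each $t$, to the continuous process
in the statement.
\end{proof}

\section{Variational solutions and the main result}

We call $(Z,G)$ a {\it test pair} if $G\in\LL_H$, $Z\in\LL_V$, $Z$ is adapted
with continuous paths in $H$, and
\begin{equation}\label{test}
Z(t)+\int_0^tG\,ds=Z(0)+\int_0^tZ\,dW,\qquad t\in[0,T].
\end{equation}
Both integrals belong to $\CC_H$. Hence $Z(0)\in L^2(\Omega;H)$ and
$Z\in\CC_H$. The following is \cite[Definition 3.1]{BR}.

\begin{definition}\label{def}
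A {\it variational solution} of \eqref{tv} on $[0,T]$ is an adapted process
$X\in\LL_H$ with continuous paths in $H$, with $X(0)=x$ and
$\phi(X)\in L^1([0,T]\times\Omega)$, such that
\begin{equation}\label{svi}
\begin{split}
&\tfrac12\E|X(t)-Z(t)|_2^2+\E\int_0^t\phi(X)\,ds
\le\tfrac12\E|x-Z(0)|_2^2+\E\int_0^t\phi(Z)\,ds\\
&\qquad\quad+\tfrac12\E\int_0^t\!\int_\calo\mu(X-Z)^2\,d\xi\,ds
+\E\int_0^t\ip{X-Z}G\,ds
\end{split}
\end{equation}
for every test pair $(Z,G)$ and every $t\in[0,T]$.
\end{definition}

\begin{theorem}\label{main}
Let $\calo$ be a bounded Lipschitz domain, assume {\rm(H1)} and {\rm(H2)}, and
let $0<T<\infty$. For every $x\in L^2(\calo)$, equation \eqref{tv} has exactly
one variational solution $X^x$. It belongs to
$L^2(\Omega;C([0,T];L^2(\calo)))$, and
\begin{equation}\label{mom}
\sup_{t\le T}\E|X^x(t)|_2^p
\le\exp\Big[C_\infty^2\,\frac p2\,(p-1)T\Big]|x|_2^p,\qquad 2\le p<\infty .
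\end{equation}
With $C=38C_\infty^2$ we have, for all $x,y\in L^2(\calo)$,
\begin{equation}\label{lip}
\E\sup_{t\le T}|X^x(t)-X^y(t)|_2^2\le2e^{CT}|x-y|_2^2 .
\end{equation}
Since $X^0=0$, this includes
$\E\sup_{t\le T}|X^x(t)|_2^2\le2e^{CT}|x|_2^2$.
\end{theorem}

\begin{remark}
In the preprint version of \cite{BR}, \eqref{mom} is printed without the
factor $T$. This is a misprint, as no bound uniform in $T$ can hold. To see
this, take $y\in V$ with $\mu y\not\equiv0$, and let $dZ=Z\,dW$, $Z(0)=y$.
Inequality \eqref{svi} for the pair $(nZ,0)$ and Gronwall's lemma give
$\E|X^{ny}(T)-nZ(T)|_2^2=O(n)$. So $n^{-2}\E|X^{ny}(T)|_2^2$ tends to
$\E|Z(T)|_2^2=\int_\calo e^{T\mu}y^2d\xi$, which is unbounded in $T$.
\end{remark}

\begin{remark}
On convex domains, \eqref{brezis} also shows that solutions starting in $V$
stay in $V$ \cite[Remark 3.6]{BR}. Our argument neither uses nor proves this
additional property. It does use that the noise acts pointwise in space, so it
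does not cover all the diffusion coefficients of \cite{GT16}.
\end{remark}

\section{The linear equation behind \eqref{intro}}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\la>0$, $y\in V$ and $U\in\LL_V$. Let $Z\in\CC_V$ be the solution of
\begin{equation}\label{lin}
dZ+\tfrac1\la(Z-U)\,dt=Z\,dW,\qquad Z(0)=y .
\end{equation}
Then, for $t\in[0,T]$,
\begin{equation}\label{keyest}
\begin{split}
(1-\la C_\infty^2)\,\E\int_0^t\phi(Z)\,ds
\le{}&\E\int_0^t\phi(U)\,ds+\la\phi(y)\\
&+\sqrt\la\;\E\int_0^t\big(|\calo|+C_\nabla^2|Z|_2^2\big)\,ds .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The function $j(r)=(\la+|r|^2)^{1/2}$ is convex on $\rr^N$ and satisfies
\[
\max\{|r|,\sqrt\la\}\le j(r)\le|r|+\sqrt\la,\qquad
0\le D^2j(r)q\cdot q\le\frac{|q|^2}{j(r)} .
\]
Apply Lemma \ref{ito} with $f=j$ and $P=\nabla Z$, so that
$b=\la^{-1}(\nabla U-\nabla Z)$ and $\sigma_k=\mu_k\nabla(e_kZ)$. By
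convexity,
\[
Dj(\nabla Z)\cdot b\le\frac{j(\nabla U)-j(\nabla Z)}\la
\le\frac{|\nabla U|-|\nabla Z|+\sqrt\la}\la ,
\]
and by \eqref{noise},
\[
\frac12\sum_kD^2j(\nabla Z)\sigma_k\cdot\sigma_k
\le\frac{C_\infty^2|\nabla Z|^2+C_\nabla^2Z^2}{j(\nabla Z)}
\le C_\infty^2|\nabla Z|+\frac{C_\nabla^2Z^2}{\sqrt\la}.
\]
Since $j(\nabla Z(t))-j(\nabla y)\ge-|\nabla y|$, taking expectations yields
\[
-\phi(y)\le\E\int_0^t\Big(\frac{\phi(U)-\phi(Z)}\la+C_\infty^2\phi(Z)
+\frac{|\calo|+C_\nabla^2|Z|_2^2}{\sqrt\la}\Big)ds .
\]
All terms are finite. Multiplication by $\la$ gives \eqref{keyest}.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $0<\la\le(1+2C_\infty^2)^{-1}$. For $x\in H$, let
$X_\la=X_\la^x\in\CC_H$ be the solution of
\begin{equation}\label{yos}
dX_\la+A_\la X_\la\,dt=X_\la\,dW,\qquad X_\la(0)=x,
\end{equation}
and put $U_\la=J_\la X_\la$. As $A_\la$ is monotone and $A_\la0=0$,
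Lemma \ref{energy} applies with $h=0$ to $X_\la^x$ and to $X_\la^x-X_\la^y$.
Thus {\it the approximations satisfy \eqref{mom} and \eqref{lip}}, and
$\E|X_\la(t)|_2^2\le e^{C_\infty^2t}|x|_2^2$. Inserting this bound in
\eqref{id} and using \eqref{sub} with $v=0$, we obtain
\begin{equation}\label{apriori}
\E\int_0^T\Big(\phi(U_\la)+\tfrac1\la|X_\la-U_\la|_2^2\Big)ds
\le\tfrac12e^{C_\infty^2T}|x|_2^2 .
\end{equation}

The process $X_\la$ solves \eqref{lin} with $U=U_\la$, but $U_\la$ need not
take values in $V$. The following proposition deals with this point.

\begin{proposition}\label{gap}
Let $y\in V$ and $X_\la=X_\la^y$. There is a constant $K$, independent of
$\la$, with the following properties.
\begin{itemize}
\item[\rm(i)] For each $\la$ there are test pairs $(Z_n,G_n)$ with $Z_n(0)=y$
such that $Z_n\to X_\la$ in $\CC_H$, $G_n\to A_\la X_\la$ in $\LL_H$, and
\[
\limsup_{n\to\infty}\E\int_0^t\phi(Z_n)\,ds
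\le\E\int_0^t\phi(U_\la)\,ds+K\sqrt\la,\qquad t\in[0,T].
\]
\item[\rm(ii)] The process $h_\la:=\phi(X_\la)-\phi(U_\la)\ge0$ satisfies
$\E\int_0^Th_\la\,ds\le K\sqrt\la$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $H\times\rr$ is separable, we can choose $v_1=0,v_2,v_3,\dots$ in $V$
such that the points $(v_i,\phi(v_i))$ are dense in its subset
$\{(v,\phi(v)):v\in V\}$. At each $(s,\omega)$, let $U^n$ be the first of
$v_1,\dots,v_n$ that minimizes
\[
|v_i-U_\la|_2^2+|\phi(v_i)-\phi(U_\la)| .
\]
Then $U^n$ is progressively measurable and takes finitely many values, so
$U^n\in\LL_V$. The minimum tends to $0$ by \eqref{dense}. It is at most
$|U_\la|_2^2+\phi(U_\la)$, which is integrable by \eqref{apriori}. Hence
$U^n\to U_\la$ in $\LL_H$ and $\phi(U^n)\to\phi(U_\la)$ in
$L^1([0,T]\times\Omega)$.

Let $Z_n\in\CC_V$ solve \eqref{lin} with $U=U^n$, and set
$G_n=\la^{-1}(Z_n-U^n)$. Then $(Z_n,G_n)$ is a test pair. By Young's
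inequality,
\[
\ip{G_n-A_\la X_\la}{Z_n-X_\la}\ge-\tfrac1{4\la}|U^n-U_\la|_2^2 .
\]
So \eqref{sup} gives $Z_n\to X_\la$ in $\CC_H$, and therefore
$G_n\to A_\la X_\la$ in $\LL_H$. Now let $n\to\infty$ in \eqref{keyest}. Using
$(1-\la C_\infty^2)^{-1}\le1+2\la C_\infty^2\le2$, $\la\le\sqrt\la$ and
\eqref{apriori}, we obtain (i) with
\[
K=2\phi(y)+2T|\calo|+(C_\infty^2+2TC_\nabla^2)\,e^{C_\infty^2T}|y|_2^2 .
\]
Part (ii) follows from (i) with $t=T$, by lower semicontinuity.
\end{proof}

\noindent{\bf Existence.}
Suppose first that $x\in V$. Using \eqref{sub} once for $A_\la$ and once for
$A_\nu$, we find
\[
\ip{A_\la X_\la-A_\nu X_\nu}{X_\la-X_\nu}
\ge\phi(U_\la)-\phi(X_\nu)+\phi(U_\nu)-\phi(X_\la)=-h_\la-h_\nu .
\]
By \eqref{sup} and Proposition \ref{gap}(ii),
\[
\E\sup_{t\le T}|X_\la(t)-X_\nu(t)|_2^2\le4Ke^{CT}(\sqrt\la+\sqrt\nu).
\]
So $X_\la^x$ converges in $\CC_H$ as $\la\to0$. The maps $x\mapsto X_\la^x$
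are Lipschitz from $H$ to $\CC_H$, uniformly in $\la$, and $V$ is dense in
$H$. Hence the limit $X^x=\lim_{\la\to0}X_\la^x$ exists in $\CC_H$ for every
$x\in H$. It inherits \eqref{lip} and, by Fatou's lemma, \eqref{mom}. By
\eqref{apriori}, $U_\la\to X^x$ in $\LL_H$, and
\begin{equation}\label{lsc}
\E\int_0^t\phi(X^x)\,ds
\le\liminf_{\la\to0}\E\int_0^t\phi(U_\la)\,ds<\infty .
\end{equation}

Let $(Z,G)$ be a test pair. Apply \eqref{id} to $X_\la-Z$, and note that
$\ip{A_\la X_\la}{X_\la-Z}\ge\phi(U_\la)-\phi(Z)$ by \eqref{sub}. This gives
\begin{align*}
&\tfrac12\E|X_\la(t)-Z(t)|_2^2+\E\int_0^t\phi(U_\la)\,ds
\le\tfrac12\E|x-Z(0)|_2^2+\E\int_0^t\phi(Z)\,ds\\
&\qquad\quad+\tfrac12\E\int_0^t\!\int_\calo\mu(X_\la-Z)^2\,d\xi\,ds
+\E\int_0^t\ip{X_\la-Z}G\,ds .
\end{align*}
Letting $\la\to0$ and using \eqref{lsc}, we obtain \eqref{svi} for $X^x$.

\medskip\noindent{\bf Uniqueness.}
Let $X$ be any variational solution with $X(0)=x$. Inequality \eqref{svi} for
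the pair $(0,0)$ shows that $\E|X(t)|_2^2$ is bounded on $[0,T]$. Fix $y\in V$
and let $X_\la=X_\la^y$. Insert the pairs $(Z_n,G_n)$ of
Proposition \ref{gap}(i) in \eqref{svi} and let $n\to\infty$:
\begin{align*}
\tfrac12\E|X(t)-X_\la(t)|_2^2\le{}&\tfrac12|x-y|_2^2+K\sqrt\la
+\tfrac12C_\infty^2\int_0^t\E|X-X_\la|_2^2\,ds\\
&+\E\int_0^t\big(\phi(U_\la)-\phi(X)-\ip{A_\la X_\la}{X_\la-X}\big)\,ds .
\end{align*}
The last integrand is nonpositive by \eqref{sub}. Gronwall's lemma yields
\[
\E|X(t)-X_\la^y(t)|_2^2\le e^{C_\infty^2t}\big(|x-y|_2^2+2K\sqrt\la\big).
\]
Let first $\la\to0$, and then $y\to x$ in $H$, using \eqref{lip}. We get
$X(t)=X^x(t)$ almost surely for each $t$. Both processes are continuous, so
they are indistinguishable. Theorem \ref{main} is proved.\hfill$\Box$

\section{Positivity of solutions}

The solutions for different $T$ are consistent by uniqueness, so $X=X^x$ is
defined for all $t\ge0$. The next result is \cite[Theorem 6.1]{BR} in the
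present setting.

\begin{theorem}\label{pos}
If $x\ge0$, then almost surely $X(t)\ge0$ for all $t\ge0$.
\end{theorem}

We deduce it from an estimate that will also give extinction. The first step
of its proof is the standard argument for complete accretivity \cite{BC}.

\begin{lemma}\label{lyap}
Let $p\ge2$. Let $f\in C^2(\rr)$ be convex, with $f(0)=f'(0)=0$, $f''$ bounded,
and $f''(\theta r)\ge\theta^{p-2}f''(r)$ for $0<\theta\le1$, $r\in\rr$. Put
$F(u)=\ve+\int_\calo f(u)\,d\xi$, where $\ve>0$. Then
\begin{equation}\label{ly}
e^{-c_pt}\,\E\big[F(X(t))^{\frac1p}\big]
+\frac1p\,\E\int_0^te^{-c_ps}F(X)^{\frac1p-1}\phi(f'(X))\,ds
\le F(x)^{\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=f'/L$, where $L>0$ is a bound for $f''$. As $0\le g'\le1$, the chain
rule gives $\phi(g(w))+\phi(w-g(w))=\phi(w)$ for $w\in V$. By \eqref{dense}
and lower semicontinuity, the same holds with ``$\le$'' for all
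$w\in D(\phi)$. Let $u\in H$ and $w=J_\la u$. Since $g$ is nondecreasing and
$A_\la u=\la^{-1}(u-w)\in\partial\phi(w)$,
\[
\ip{A_\la u}{g(u)}\ge\ip{A_\la u}{g(w)}\ge\phi(w)-\phi(w-g(w))\ge\phi(g(w)).
\]
By homogeneity, $\ip{A_\la u}{f'(u)}\ge\phi(f'(J_\la u))$. Also,
\[
f(r)=r^2\int_0^1(1-\theta)f''(\theta r)\,d\theta\ge\frac{r^2f''(r)}{p(p-1)} .
\]
By Lemma \ref{ito} and these two inequalities, $R=F(X_\la)\ge\ve$ is a
continuous semimartingale with drift at most $pc_pR-\phi(f'(U_\la))$. Since
$r\mapsto r^{1/p}$ is increasing and concave, It\^o's formula shows that
\[
e^{-c_pt}R(t)^{\frac1p}
+\frac1p\int_0^te^{-c_ps}R^{\frac1p-1}\phi(f'(U_\la))\,ds
\]
is a nonnegative local supermartingale. Its expectation is therefore at most
$F(x)^{1/p}$. Along a sequence $\la\to0$, we have $X_\la\to X$ in
$C([0,t];H)$ almost surely, and $f'(U_\la)\to f'(X)$ in $H$ for almost every
$(s,\omega)$. Lower semicontinuity and Fatou's lemma give \eqref{ly}.
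\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Take $p=3$ and $f''(r)=\min\{r^-,1\}$ in Lemma \ref{lyap}. Then $f=0$ on
$[0,\infty)$, $f>0$ on $(-\infty,0)$, and $F(x)=\ve$. Letting $\ve\to0$ in
\eqref{ly} gives $X(t)\ge0$ almost surely for each $t$. Continuity of the paths
completes the proof.
\end{proof}

\section{Extinction in finite time}

Let $p=\max\{N,2\}$ and $q=p/(p-1)$. Let $\rho>0$ be the best constant in the
Sobolev inequality $\rho|v|_q\le|\nabla v|_1$ on $W^{1,1}_0(\calo)$. By
\eqref{dense} and Fatou's lemma, $\rho|u|_q\le\phi(u)$ for all $u\in H$. As in
\cite[Section 7]{BR}, and in \cite{ACDM} for the deterministic flow,
extinction comes from this inequality.

\begin{theorem}\label{ext}
Let $N\ge1$, $x\in L^p(\calo)$ and $\tau=\inf\{t\ge0:X(t)=0\}$. Then almost
surely $X(t)=0$ for all $t\ge\tau$, and
\begin{equation}\label{extinction}
\PP[\tau\le t]\ge1-\rho^{-1}\Big(\int_0^te^{-c_ps}ds\Big)^{-1}|x|_p,
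\qquad t>0 .
\end{equation}
In particular, $\PP[\tau<\infty]>0$ whenever $c_p|x|_p<\rho$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lyap} to the functions $f_k$ with
$f_k''(r)=p(p-1)\min\{|r|,k\}^{p-2}$ (so $f_k(r)=r^2$ if $p=2$). As
$k\to\infty$, $f_k(r)\uparrow|r|^p$ and $|f_k'(r)|\uparrow p|r|^{p-1}$. The
first term of \eqref{ly} shows that $X(s)\in L^p(\calo)$ almost surely for each
$s$. In the second term,
\[
\phi(f_k'(X))\ge\rho|f_k'(X)|_q\ \uparrow\ p\rho|X|_p^{p-1}.
\]
Fatou's lemma gives
\[
\rho\,\E\int_0^te^{-c_ps}\big(\ve+|X|_p^p\big)^{\frac1p-1}|X|_p^{p-1}\,ds
\le\big(\ve+|x|_p^p\big)^{\frac1p}.
\]
Letting $\ve\to0$, we obtain
$\rho\int_0^te^{-c_ps}\,\PP[X(s)\ne0]\,ds\le|x|_p$. Since
$\PP[X(s)\ne0]\ge\PP[\tau>t]$ for $s\le t$, this proves \eqref{extinction}.

By the proof of Lemma \ref{energy}, $e^{-C_\infty^2t}|X_\la(t)|_2^2$ is a
supermartingale. So is its $L^1(\Omega)$-limit $e^{-C_\infty^2t}|X(t)|_2^2$.
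Being continuous and nonnegative, the limit remains at zero after $\tau$.
\end{proof}

\begin{remark}
For $N=2,3$, \cite[Theorem 7.1]{BR} is \eqref{extinction} with the larger
constant $Nc_N$ in place of $c_N$. It is therefore contained in
Theorem \ref{ext}.
\end{remark}

\end{document}
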